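\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Maximal infinitesimal variation for plane curves]{Maximal infinitesimal variation for plane curves\\ via Schiffer variations}
\author{Claude}
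\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Favale and Pirola: every smooth complex plane curve $X$ of degree at least $3$ has a first order deformation in the plane whose class $\xi\in H^1(T_X)$ induces an isomorphism $H^0(\omega_X)\to H^1(\cO_X)$. The proof uses only the Riemann--Hurwitz formula and Serre duality on $X$, and it exhibits the isomorphism as a diagonal matrix. It also applies to many singular plane curves, including all the irreducible ones with smooth branches.
\end{abstract}

\maketitle

\section*{Introduction}

The infinitesimal variation of Hodge structure (IVHS) of a family of varieties records how the periods move to first order (\cite{CGGH,Gri}). For a smooth curve $X$ of genus $g$, it attaches to a class $\xi\in H^1(T_X)$ the cup product
$$\xi\cdot:H^0(\omega_X)\to H^1(\cO_X).$$
This map has rank $g$ when $\xi$ is general. If $X$ is only allowed to move in a special family, the possible ranks are harder to determine.
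\vspace{2mm}

For smooth plane curves of degree $d\geq 5$, Favale, Naranjo and Pirola showed that a non-zero class has rank at least $d-3$ (\cite{FNP}). Favale and Pirola then proved that the rank $g$ is attained at \emph{every} smooth plane curve (\cite[Theorem 3.1]{FP}). In their terminology, plane curves have \textbf{$I$-maximal variation}. The same property was later established for smooth ample curves in $\bP^1\times\bP^1$ by Gonz\'alez-Alonso and Torelli (\cite{GT}), and for nodal plane curves by Sernesi (\cite{Ser2}).
\vspace{2mm}

The purpose of this note is to give a simpler proof of the theorem of Favale and Pirola. Section \ref{SEC:VAR} recalls their variation functions, and Section \ref{SEC:SCH} contains a classical computation with Schiffer variations. Section \ref{SEC:PLANE} proves the following statement.

\begin{theorem*}[Theorem \ref{THM:MAIN}]
Every smooth plane curve $X$ of degree $d\geq 3$ has a first order deformation in $\bP^2$ whose Kodaira--Spencer class $\xi$ gives an isomorphism $\xi\cdot:H^0(\omega_X)\to H^1(\cO_X)$. Equivalently, $\delta_M'(\cO_{\bP^2}(d))=(d-1)(d-2)/2$.
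\end{theorem*}

The construction is as follows. We project $X$ from a general point $o$ and pick $g$ ramification points which lie on no canonical divisor. There is a meromorphic vector field along $X$, directed towards $o$, with simple poles exactly at these points. At each pole the direction of $o$ is tangent to $X$. Hence the field defines a deformation of $X$ in the plane, and the class $\xi$ is given by its polar parts. The matrix of $\xi\cdot$ is diagonal, and its diagonal entries are the coefficients of the $g$ poles.
\vspace{2mm}

We know of two earlier proofs, and both first translate the problem into one about the Jacobian ideal. The proof in \cite{FP} is by contradiction. It bounds the dimension of a variety of decomposable elements of that ideal from below, by Gorenstein duality, and from above, by the Uniform Position Theorem. Sernesi's proof (\cite[Sections 4 and 5]{Ser2}) is more direct, especially for smooth curves. It splits the intersection of two general polars into two sets with prescribed postulation, using the Cayley--Bacharach theorem. It then takes a form of degree $d$ which vanishes on one set and at no point of the other, and studies multiplication by this form modulo the Jacobian ideal. The proof below computes the cup product from its definition. It needs no description of the IVHS by polynomials, no uniform position and no Cayley--Bacharach theorem.
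\vspace{2mm}

Two of our ingredients are not new. Schiffer variations and their effect on periods are classical (see \cite{Gri} and \cite[Chapter XI]{ACG}). The choice of $g$ ramification points on no canonical divisor appears in Sernesi's proof that covers of $\bP^1$ have maximal variation (\cite[Theorem 1.4]{Ser2}), which is the argument closest to ours. A deformation of the cover $X\to\bP^1$, however, need not keep $X$ in the plane. What we add is that it does so for a suitable choice of $g$ non-zero coefficients, provided by Proposition \ref{PROP:FIELD}.
\vspace{2mm}

Finally, Section \ref{SEC:SING} observes that smoothness is hardly used. The same proof gives Sernesi's theorem on nodal curves, and answers in part his question about worse singularities.


\section{Variation functions}
\label{SEC:VAR}

We work over $\bC$ and compute cohomology in the analytic topology. Curves are projective and irreducible. The following notions come from \cite[Section 1]{FP}.

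\begin{definition}
Let $\pi:\cX\to B$ be a family of smooth curves of genus $g$ over a smooth base, with Kodaira--Spencer maps $\KS_b:T_{B,b}\to H^1(T_{X_b})$. Put
$$\delta_M(\pi)=\max_{b\in B}\ \max_{\xi\in\Img(\KS_b)}\Rk(\xi\cdot),\qquad
\delta_M'(\pi)=\min_{b\in B}\ \max_{\xi\in\Img(\KS_b)}\Rk(\xi\cdot),$$
so that $\delta_M'(\pi)\leq\delta_M(\pi)\leq g$. The family has \textbf{$I$-maximal variation} if $\delta_M'(\pi)=g$. For the family of all smooth plane curves of degree $d$, these numbers are written $\delta_M(\cO_{\bP^2}(d))$ and $\delta_M'(\cO_{\bP^2}(d))$.
\end{definition}

Let $X=V(F)$ be a smooth plane curve of degree $d$, and set $E=T_{\bP^2}|_X$. The normal bundle $N=\cO_X(d)$ fits into the exact sequence
$$0\to T_X\to E\to N\to 0.$$
The tangent space to $|\cO_{\bP^2}(d)|$ at $X$ is $H^0(\cO_{\bP^2}(d))/\langle F\rangle$, which equals $H^0(N)$ because $H^1(\cO_{\bP^2})=0$. Up to sign, the Kodaira--Spencer map is the coboundary $H^0(N)\to H^1(T_X)$ (see \cite[Section 3.2]{Ser1}). Therefore
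\begin{equation}
\label{EQ:KS}
\Img(\KS)=\Ker\big(H^1(T_X)\to H^1(E)\big).
\end{equation}


\section{Schiffer variations}
\label{SEC:SCH}

Let $X$ be a smooth curve of genus $g\geq 1$ and let $D=p_1+\dots+p_g$ be a sum of $g$ distinct points. Choose disjoint coordinate discs $(U_i,z_i)$ centred at the points $p_i$, and put $U_0=X\setminus\{p_1,\dots,p_g\}$. A \v{C}ech $1$-cocycle for the cover $U_0,\dots,U_g$ is just a choice of one section on each punctured disc $U_0\cap U_i$. For $c=(c_1,\dots,c_g)\in\bC^g$ we can thus define
$$\xi_c=\left[\left(\frac{c_i}{z_i}\frac{\p}{\p z_i}\right)_{i=1,\dots,g}\right]\in H^1(T_X).$$
This is a linear combination of the \textbf{Schiffer variations} at the points $p_i$.

\begin{lemma}
\label{LEM:DIAG}
If $H^0(\omega_X(-D))=0$ and all the $c_i$ are non-zero, then $\xi_c\cdot:H^0(\omega_X)\to H^1(\cO_X)$ is an isomorphism.
\end{lemma}

\begin{proof}
For $\alpha\in H^0(\omega_X)$, denote by $\alpha(p_i)$ the value of $\alpha/dz_i$ at $p_i$. The map $H^0(\omega_X)\to\bC^g$ given by $\alpha\mapsto(\alpha(p_i))_i$ is injective by hypothesis, so it is bijective. The class $\xi_c\cdot\alpha$ is represented by the functions $(c_i/z_i)(\alpha/dz_i)$. Its Serre pairing with $\beta\in H^0(\omega_X)$ is a sum of residues (see \cite[\S 17]{For}):
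$$\langle\xi_c\cdot\alpha,\beta\rangle=\sum_{i=1}^g\Res_{p_i}\left(\frac{c_i}{z_i}\,\frac{\alpha}{dz_i}\,\beta\right)=\sum_{i=1}^g c_i\,\alpha(p_i)\beta(p_i).$$
In the coordinates $\alpha(p_i)$ this bilinear form has the invertible matrix $\operatorname{diag}(c_1,\dots,c_g)$.
\end{proof}


\section{Plane curves}
\label{SEC:PLANE}

This section is devoted to the theorem of Favale and Pirola.

\begin{theorem}
\label{THM:MAIN}
For every smooth plane curve $X$ of degree $d\geq 3$ there is $\xi\in\Img(\KS)$ such that $\xi\cdot:H^0(\omega_X)\to H^1(\cO_X)$ is an isomorphism. In other words,
$$\delta_M(\cO_{\bP^2}(d))=\delta_M'(\cO_{\bP^2}(d))=\frac{(d-1)(d-2)}{2}.$$
\end{theorem}

Let $g=(d-1)(d-2)/2$ be the genus of $X$. The flexes of $X$ are finite in number, since they are the zeros of the Wronskian of three linearly independent sections of $\cO_X(1)$. Fix a point $o\in\bP^2$ lying neither on $X$ nor on the tangent line at a flex, and let $\rho:X\to\bP^1$ be the projection from $o$.
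\vspace{2mm}

Let $L\subset E$ be the line subbundle whose fibre at $p$ is the tangent space to the line $\overline{op}$. In coordinates with $o=[0:0:1]$, it is the image of the nowhere vanishing map $\cO_X(1)\to E$, $\ell\mapsto \ell\,\p/\p x_2$, given by the Euler sequence. The ramification points of $\rho$ are the points $p$ at which $\overline{op}$ is tangent to $X$. Thus
\begin{equation}
\label{EQ:L}
L\simeq\cO_X(1),\qquad\text{and}\qquad L_p=T_{X,p}\ \text{ at every ramification point $p$ of $\rho$.}
\end{equation}
The next two propositions provide the points and the vector field.

\begin{proposition}
\label{PROP:POINTS}
There are $g$ distinct ramification points $p_1,\dots,p_g$ of $\rho$ whose sum $D$ satisfies $H^0(\omega_X(-D))=0$.
\end{proposition}

\begin{proof}
By the choice of $o$, the map $\rho$ has degree $d$ and only simple ramification. By Riemann--Hurwitz it has $2g-2+2d$ distinct ramification points. A non-zero holomorphic $1$-form has at most $2g-2$ zeros, so the evaluations at these points span $H^0(\omega_X)^*$. Choose $g$ of them which form a basis.
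\end{proof}

\begin{proposition}
\label{PROP:FIELD}
For $D$ as above, $L$ has a meromorphic section $s$ with a pole of order exactly one at each $p_i$ and no other pole.
\end{proposition}

\begin{proof}
Multiplication by the equation of a line through $p_i$ gives an inclusion
$$H^0(\omega_X\otimes L^{-1}(p_i-D))\hookrightarrow H^0(\omega_X(-D))=0.$$
By Serre duality $H^1(L(D-p_i))=0$, so the evaluation $H^0(L(D))\to L(D)|_{p_i}$ is onto. Its kernel is therefore a hyperplane. Take $s\in H^0(L(D))$ outside these $g$ hyperplanes.
\end{proof}

It remains to read off the polar parts of $s$.

\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
Take $D$ and $s$ as in the two propositions, and the cover $U_0,\dots,U_g$ of Section \ref{SEC:SCH}. The value of $z_is$ at $p_i$ is a non-zero vector of $L_{p_i}$. By \eqref{EQ:L} it is tangent to $X$, so it equals $c_i\,\p/\p z_i$ for some $c_i\neq 0$. Hence
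$$s_i=s-\frac{c_i}{z_i}\frac{\p}{\p z_i}$$
is a holomorphic section of $E$ on $U_i$, while $s$ is a holomorphic section of $E$ on $U_0$. The cocycle which defines $\xi_c$ is $(s-s_i)_i$, so it is a coboundary in $E$. By \eqref{EQ:KS} we get $\xi_c\in\Img(\KS)$, and $\xi_c\cdot$ is an isomorphism by Lemma \ref{LEM:DIAG}.
\end{proof}

\begin{remark}
The deformation is easily written in equations. The composition $L\to E\to N$ is multiplication by $\p F/\p x_2$, which has simple zeros at the $d(d-1)$ ramification points. Let $G$ be any form of degree $d$ which is non-zero at $p_1,\dots,p_g$ and vanishes at the other ramification points. The quotients $s=G/(\p F/\p x_2)$, restricted to $X$, are exactly the sections described in Proposition \ref{PROP:FIELD}. Since $s$ and the $s_i$ are local lifts of $G|_X\in H^0(N)$ to $E$, the deformation $F+\varepsilon G=0$ has class $\pm\xi_c$.
\end{remark}


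\section{Singular plane curves}
\label{SEC:SING}

Let $f:X\to\bP^2$ be the normalization map of an irreducible plane curve of degree $d$ and geometric genus $g\geq 1$. Set $E=f^*T_{\bP^2}$ and let $N_f$ be the cokernel of $df:T_X\to E$. The first order deformations of $f$ with fixed target are parametrized by $H^0(N_f)$, and their Kodaira--Spencer map is the coboundary $\KS:H^0(N_f)\to H^1(T_X)$ (see \cite[Section 3.4]{Ser1}). So \eqref{EQ:KS} still holds. For $p\in X$, let $m_p$ be the multiplicity of the corresponding branch of $f(X)$, and put $\kappa=\sum_{p}(m_p-1)$.

\begin{proposition}
\label{PROP:SING}
If $\kappa<2d$, there is $\xi\in\Img(\KS)$ such that $\xi\cdot:H^0(\omega_X)\to H^1(\cO_X)$ is an isomorphism.
\end{proposition}

\begin{proof}
Since $f(X)$ is not a line, only finitely many of its branches are singular or inflectional. Choose $o$ outside $f(X)$ and outside the tangent lines to these branches. Define $\rho$ and $L\simeq f^*\cO_{\bP^2}(1)$ as in Section \ref{SEC:PLANE}. The ramification index of $\rho$ at $p$ is $m_p$ if $m_p\geq 2$, and is at most $2$ otherwise. By Riemann--Hurwitz there are
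$$2g-2+2d-\kappa>2g-2$$
ramification points with $m_p=1$. At each of them $df$ maps $T_{X,p}$ isomorphically onto $L_p$. As in Proposition \ref{PROP:POINTS}, we can choose $p_1,\dots,p_g$ among these points with $H^0(\omega_X(-D))=0$. The proof of Proposition \ref{PROP:FIELD} applies with a line through $f(p_i)$, and the proof of Theorem \ref{THM:MAIN} applies with $T_X$ viewed as a subsheaf of $E$ by means of $df$.
\end{proof}

A nodal curve has $\kappa=0$, so Proposition \ref{PROP:SING} contains \cite[Theorem 1.5]{Ser2}. After stating that theorem, Sernesi asks for an extension to other singularities. The proposition allows any number of singular points with smooth branches, such as tacnodes and ordinary multiple points, together with up to $2d-1$ ordinary cusps. We make no claim when $\kappa\geq 2d$.


\end{document}
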